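# Exact quantum fractional Fourier transform with near-optimal success probability and its application to non-uniform Fourier transforms

Claude

*Autonomous unpublished manuscript*

**Abstract -** *The quantum pseudo-fractional Fourier transform of Parasa and Eswaran applies the $N\times N$ fractional Fourier transform (FrFT), $N=2^n$, with $O(n^3)$ gates, but succeeds with probability $1/N$ on an average input. For every real scaling parameter $\alpha$ we give a circuit with zero error and $O(n\log n)$ gates whose success probability, on every input, is at least $1/26$ of the largest that quantum mechanics allows. The cost is that of a constant number of integer multiplications and ordinary quantum Fourier transforms. When $\alpha$ is held in a register we obtain the same result with a larger constant, and we prove a converse for the gate count. The main tool is a finite summation identity that replaces the truncated series of earlier methods. It also lowers the cost of the non-uniform quantum Fourier transform from $\tilde O(\log^2(N/\varepsilon))$ to $\tilde O(\log(N/\varepsilon))$ gates.*

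**Keywords:** Fractional Fourier transform, Chirp-z transform, Block encoding, Non-uniform quantum Fourier transform.

## 1 Introduction

This paper determines, up to a constant factor, how often a quantum computer can succeed in applying the linear¹ fractional Fourier transform. It also gives exact circuits of nearly linear size that attain this probability. Section 2 recalls the transform and bounds its norm from below. Section 3 sets up the quantum problem, reviews earlier methods and states the two main theorems. Section 4 develops the summation identity on which the circuits rest. Section 5 builds the circuits, counts their gates and proves lower bounds on that count. Section 6 applies the method to non-uniform Fourier transforms, and section 7 lists what remains open.

¹ This is the transform of Bailey and Swarztrauber [2]. It differs from the fractional powers of the Fourier operator, which go by the same name.

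## 2 Fractional Fourier transform

Write $e(x)=e^{2\pi ix}$ and let $\|\cdot\|$ be the Euclidean or operator norm. For real $\alpha$, the FrFT of a signal $f$ of length $N=2^n$ is

$$(F_\alpha f)(k)=\sum_{j=0}^{N-1}f(j)\,e(\alpha jk/N),\qquad 0\le k<N. \tag{1}$$

It is a special case of the $K\times N$ matrix

$$A_{kj}=e(jt_k),\qquad 0\le k<K,\quad 0\le j<N, \tag{2}$$

with *nodes* $t_k\in\mathbb R/\mathbb Z$. When $t_k=\theta k$ we write $F(\theta)$ for this matrix, so that $F_\alpha=F(\alpha/N)$ with $K=N$. The norm of (2) is large whenever the nodes cluster.

**Lemma 1.** *Let $0<\kappa\le1$ and $\sigma(\kappa)=\sin(\pi\kappa/2)/(\pi\kappa/2)$. If $d$ nodes lie in an arc of length $\kappa/N$, then $\|A\|^2\ge\sigma(\kappa)^2dN$.*

*Proof.* Let $x_0$ be the midpoint of the arc and $f(j)=N^{-1/2}e(-jx_0)$. For $|x|\le\kappa/(2N)$ we have $|\sum_je(jx)|=|\sin(\pi Nx)/\sin(\pi x)|\ge\sigma(\kappa)N$. Hence $d$ entries of $Af$ have modulus at least $\sigma(\kappa)\sqrt N$. ∎

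## 3 Quantum version of the FrFT

### 3.1 The best possible success probability

Since $F_\alpha$ is in general not a multiple of a unitary, we realize it as a block of one. A circuit $V$ *encodes a $K\times N$ matrix $A$ at scale $\Lambda$* if

$$\langle k,0|V|j,0\rangle=A_{kj}/\Lambda\qquad(k<K,\ j<N),$$

where $0$ denotes the ancillas. This is a block encoding [8] with zero error, and it implies $\|A\|\le\Lambda$. A run succeeds if the ancillas are found in $0$ and $k<K$. On a unit vector $f$ this has probability $\|Af\|^2/\Lambda^2$ and leaves exactly the state $Af/\|Af\|$.

No procedure of any size can do better than $\Lambda=\|A\|$. To see this, suppose that a quantum operation outputs $Af/\|Af\|$ whenever it reports success, and so never succeeds when $Af=0$. Each of its successful Kraus operators $E_i$ has $E_if\in\mathbb C\,Af$ for all $f$. Thus $E_i=G_iA$, where every nonzero vector in the range of $A$ is an eigenvector of $G_i$. It follows that $E_i=c_iA$ for a scalar $c_i$. From $\sum E_i^\dagger E_i\le I$ we get

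$$\Pr[\text{success on }f]\le\|Af\|^2/\|A\|^2\qquad\text{for every }f. \tag{3}$$

### 3.2 Earlier approaches

Parasa and Eswaran [1] hold $\alpha_l=(l-N)/N$, $0\le l<2N$, in a register $|l\rangle$. They create all the terms of (1) with $O(n^3)$ gates and add them up by a Fourier transform. In the normalization (1) this is an exact encoding at scale $N$. The mean of $\|F_\alpha f\|^2$ over unit vectors is $N$, so the mean success probability is $1/N$. Quantum forms of Bluestein's convolution were studied in [3, 4] for the unitary case, the quantum Fourier transform (QFT) of arbitrary order.

The closest work is the non-uniform QFT of Aftab, Khoo and Yang [5], improved by Guan and Katiyar [6]. Following [7], it moves each node to a grid point and expands the correction in a truncated Chebyshev series. If at most $d$ nodes share a grid point and an oracle lists them, [6] encodes $A/\sqrt N$ with error $\varepsilon$ at scale $O(\sqrt d)$, using $\tilde O(\log^2(N/\varepsilon))$ gates. For $|\alpha|\le1$ the oracle is easy to build, so this already gives a scale of the right order, with nonzero error and a quadratic gate count. Our circuits remove the error, have nearly linear size, and cover every real $\alpha$ without an oracle.

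### 3.3 Main results

We count CNOT and arbitrary one-qubit gates, and allow ancillas. Let $\mu(n)\ge n$ be any function such that

- $\mu(n)/n$ is nondecreasing and $\mu(2n)=O(\mu(n))$;
- $n$-bit multiplication and the QFT of order $2^n$ have exact circuits with $O(\mu(n))$ gates that restore their ancillas.

One may take $\mu(n)=n\log n$ by [9] and [10, Theorem 1.1]. Zhou's circuits, as reported in [11, section 1.2], allow $\mu(n)=n(\log n)^{1/2+\delta}$ for every fixed $\delta>0$.

**Theorem 1 (any real parameter).** *Let $\theta\in\mathbb R$ and $K,N\le2^n$. A circuit with $O(\mu(n))$ gates encodes $F(\theta)$ at a scale $\Lambda$ with*

$$\Lambda^2\le26\,\|F(\theta)\|^2.$$

*Moreover, let $P/Q$ be the first continued fraction convergent of $\theta$ with $|\theta-P/Q|\le1/(6KN)$, and put $\nu=Q\lceil K/Q\rceil\lceil N/Q\rceil$. Then $\Lambda=(1+\pi/3)\sqrt\nu$ and $\nu/7\le\|F(\theta)\|^2\le5\nu$.*

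**Theorem 2 (parameter in a register).** *Let $N=2^n$. One circuit with $O(\mu(n))$ gates preserves $|l\rangle$ and, for every $0\le l<2N$, encodes $F_{\alpha_l}$ at a scale $\Lambda_l\le17\,\|F_{\alpha_l}\|$. Its success probability on every input is at least $|\alpha_l|N/107$ times that of [1].*

By (3), both success probabilities are optimal up to a constant on every input. For example, at $\alpha=1/2$ a basis state succeeds with probability $1/N$ in [1], and with probability above $1/9$ in Theorem 1.

## 4 A summation identity useful to implement the FrFT

### 4.1 Standard operations

We use four known facts.

1) Addition and comparison of $O(n)$-bit integers cost $O(n)$ gates. Division with remainder costs $O(\mu(n))$ by Newton iteration [13]. A variable divisor is first normalized by multiplying both operands by a power of two, which is read off from its leading bit with $O(n)$ gates. Intermediate values are always uncomputed.

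2) If $|z|=1$ and a register holds an integer $x$, the phase $z^x$ takes one phase gate per bit of $x$. A phase $z^{xy}$ therefore costs $O(\mu(n))$ gates [12].

3) Suppose $V$ encodes an isometry at a known scale $O(1)$. Then the isometry can be applied exactly and with certainty, using $O(1)$ calls to $V^{\pm1}$ and a number of further gates linear in the width of $V$. One lowers the amplitude to $\sin(\pi/2s)$ for an odd integer $s=O(1)$ and applies oblivious amplitude amplification [8, Theorem 28 with zero error]. The lowering uses one rotated ancilla, which can raise any scale to any larger value.

4) Hadamard gates, a comparison and fact 3 prepare the uniform state on $\{0,\dots,L-1\}$ with $O(\log 2L)$ gates.

### 4.2 Multiplying the entries by a slowly varying phase

For integers $r,j\ge0$, the numbers $uj+v$ with $0\le u<r$ and $0\le v<j$ run once through $0,\dots,rj-1$. The geometric series therefore gives

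$$z^{rj}=1+(z-1)\sum_{u<r}\ \sum_{v<j}z^{uj+v}. \tag{4}$$

On the right, $r$ occurs only in the test $u<r$. Everything that involves $j$ can thus be done before a given circuit, and everything that involves $r$ after it.

Identity (4) is a discrete relative of Gallagher's proof of the large sieve [14], which recovers a function from its derivative. We implement it as a linear combination of unitaries [15], with amplitudes set by comparisons as in [16].

**Lemma 2.** *Let $V$ encode a $K\times N$ matrix $B$ at scale $\Lambda$. Let $0\le r(k)<R$ be integers, $|z|=1$, and $w=|z-1|RN$. Then the matrix with entries $B_{kj}z^{r(k)j}$ can be encoded at scale $(1+w)\Lambda$. The circuit uses $V$ once, computes and uncomputes $r(k)$ once, and has $O(\mu(\lceil\log 2RN\rceil))$ other gates.*

*Proof.* Assume $z\ne1$ and put $\omega=(z-1)/|z-1|$. All ancillas below are separate from those of $V$.

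*STEP 1:* Prepare a qubit $b$ in the state $(|0\rangle+\sqrt w|1\rangle)/\sqrt{1+w}$. Prepare uniform states of $u<R$ and $v<N$.

*STEP 2:* The data register holds $j$. If $b=1$, apply the phase $\omega z^{uj+v}$. If $b=1$ and $v\ge j$, flip a flag qubit.

*STEP 3:* Apply $V$.

*STEP 4:* The data register now holds $k$. If $b=1$ and $u\ge r(k)$, flip a second flag qubit.

*STEP 5:* Undo STEP 1.

With all ancillas and both flags projected on $0$, the amplitude from $j$ to $k$ is

$$\frac{B_{kj}}{\Lambda}\cdot\frac1{1+w}\Big(1+\frac{w\omega}{RN}\sum_{u<r(k)}\sum_{v<j}z^{uj+v}\Big).$$

Since $w\omega/(RN)=z-1$, the bracket equals $z^{r(k)j}$ by (4). The gate count follows from section 4.1. ∎

Nothing has been truncated. The double sum has exponentially many terms, but its total weight $w$ is bounded whenever $z$ is within $O(1/RN)$ of $1$.

## 5 Quantum circuits to implement the FrFT

### 5.1 Nodes with finite binary expansions

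Let $N=2^n$, $p\ge n$, and $t_k=\tau_k/2^p$ with integers $0\le\tau_k<2^p$. Call $c_k=\lfloor Nt_k\rfloor$ the *cell* of node $k$. A *node circuit* computes $\tau_k$ from $k$. A *list circuit of length $L$* acts as

$$|c\rangle|\lambda\rangle\mapsto|c\rangle|\pi_c(\lambda)\rangle,$$

where $\pi_c$ is a permutation and every $k$ with $c_k=c$ is among $\pi_c(0),\dots,\pi_c(L-1)$. This is the usual form of access to a sparse matrix [8].

**Lemma 3.** *The matrix (2) can be encoded at scale $(1+2\pi)\sqrt{NL}$ with one call to the list circuit, four calls to the node circuit, and $O(\mu(p)+\log K)$ other gates.*

*Proof.* We first encode $B_{kj}=e(jc_k/N)$.

*STEP 1:* Apply the QFT of order $N$, sending $|j\rangle$ to $N^{-1/2}\sum_ce(jc/N)|c\rangle$.

*STEP 2:* Prepare the uniform state of $\lambda<L$ in a second register and apply the list circuit.

*STEP 3:* The second register holds some $k$. Add $c_k$ bitwise modulo 2 into the first register. From now on the first register is an ancilla and the second is the data register.

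The first register is zero only if $c=c_k$, and then exactly one $\lambda<L$ leads to $k$. So the amplitude from $j$ to $k$ is $B_{kj}/\sqrt{NL}$.

Now write $\tau_k=c_kR+r(k)$, where $R=2^{p-n}$ and $0\le r(k)<R$. Then $e(jt_k)=B_{kj}z^{r(k)j}$ with $z=e(2^{-p})$. Lemma 2 applies with $w\le2\pi$. ∎

### 5.2 Parameter in a register: proof of Theorem 2

Put $a=|l-N|$ and $a'=\max(a,1)$, and first let $\alpha_l\ge0$. The nodes are $ak/N^2$, so we take $p=2n$, $\tau_k=ak$ and $c_k=\lfloor ak/N\rfloor$.

The nodes in cell $c$ have consecutive indices starting at $\lceil cN/a'\rceil$, and there are at most $\lceil N/a'\rceil$ of them. This includes the case $a=0$, where only cell $0$ is occupied. A list circuit is therefore given by

$$\pi_c(\lambda)=\lambda+\lceil cN/a'\rceil\bmod N,\qquad L=2^{\,n-\lfloor\log_2a'\rfloor}. \tag{5}$$

Here $N/a'\le L<2N/a'$. The bits of $L-1$ are computed from $a$ with $O(n)$ gates, and Hadamard gates controlled by these bits prepare the uniform state of $\lambda<L$. The values of $z$ and $w$ in Lemma 3 do not depend on $l$. Hence one circuit serves all $l\ge N$, at scale

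$$\Lambda_l=(1+2\pi)\sqrt{NL}\le\sqrt2\,(1+2\pi)\,N/\sqrt{a'}. \tag{6}$$

For $\alpha_l<0$ we use

$$e(-ajk/N^2)=e\big(a(N-1-j)k/N^2\big)\,e\big(-a(N-1)k/N^2\big).$$

Controlled on the sign, we complement the bits of $j$ before the circuit and apply the second factor after it. The scale is unchanged.

The first $\lceil N/a'\rceil$ nodes lie in an arc of length $1/N$. Lemma 1 with $\kappa=1$ gives $\|F_{\alpha_l}\|\ge(2/\pi)N/\sqrt{a'}$. Therefore

$$\Lambda_l/\|F_{\alpha_l}\|\le\pi(1+2\pi)/\sqrt2<17.$$

By (6), the gain over scale $N$ is $N^2/\Lambda_l^2\ge a/107=|\alpha_l|N/107$. The gates are counted in section 5.4. ∎

### 5.3 Arbitrary real parameter: proof of Theorem 1

For large $|\alpha|$ the nodes wind around the circle many times, and their clustering depends on the arithmetic of $\theta$. We show that $F(\theta)$ always differs from a single rational transform by a slowly varying phase.

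*The QFT of order $Q$.* This has an exact circuit with $O(\mu(\lceil\log 2Q\rceil))$ gates, as shown by Dong and Fan [11, Appendix A], building on [17]. For completeness we derive it from our lemmas.

Let $Q\le M<2Q$ with $M$ a power of two, and put $a=\lfloor M^2/Q\rfloor\ge M$. The nodes $ak/M^2$, $k<Q$, lie in distinct cells of width $1/M$. So Lemma 3 applies with $L=1$ and $\pi_c(\lambda)=\lambda+\lceil cM/a\rceil\bmod M$. Keep the first $Q$ columns and apply Lemma 2 with $r(k)=k$, $R=Q$ and $z=e(1/Q-a/M^2)$, for which $w\le2\pi$. This encodes the unitary $Q^{-1/2}e(jk/Q)$ at a known scale of at most $\sqrt2(1+2\pi)^2$. Fact 3 makes it deterministic.

*The circuit.* Take $P/Q$ as in Theorem 1 and put $\eta=\theta-P/Q$.

*STEP 1:* Replace $j$ by the pair $(j_0,j_1)$ with $j=j_0+Qj_1$ and $0\le j_0<Q$. To $j_1$, apply the inverse of the circuit that prepares the uniform state on $\lceil N/Q\rceil$ values. This register is now an ancilla, with amplitude $\lceil N/Q\rceil^{-1/2}$ on $0$.

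*STEP 2:* Replace $j_0$ by $Pj_0\bmod Q$, erasing $j_0$ with the inverse of $P$ modulo $Q$. Apply the QFT of order $Q$ and call its output $k_0$.

*STEP 3:* Prepare the uniform state of $k_1<\lceil K/Q\rceil$, and replace $(k_0,k_1)$ by $k=k_0+Qk_1$.

These steps encode $F(P/Q)$ at scale $\sqrt\nu$. Now apply Lemma 2 with $r(k)=k$, $R=K$ and $z=e(\eta)$. Since $w\le2\pi|\eta|KN\le\pi/3$, we obtain $F(\theta)$ at scale $\Lambda=(1+\pi/3)\sqrt\nu$. In particular $\|F(\theta)\|^2\le5\nu$. Upper bounds of this kind are classical in the theory of bilinear exponential sums [18, Chapter 13].

*The matching lower bound.* Put $\sigma=\sigma(1/6)>0.988$. We claim that

$$\|F(\theta)\|^2\ge\sigma^2\nu/6. \tag{7}$$

*Case 1: $Q\le\max(K,N)$.* Transposition exchanges $K$ and $N$ and preserves both sides of (7), so assume $Q\le N$. The $\lceil K/Q\rceil$ rows with $Q\mid k$ have nodes $\theta k\equiv\eta k\pmod1$. These lie in an arc of length $|\eta|K\le1/(6N)$. By Lemma 1 and $Q\lceil N/Q\rceil\le2N$,

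$$\|F(\theta)\|^2\ge\sigma^2N\lceil K/Q\rceil\ge\sigma^2\nu/2.$$

*Case 2: $Q>\max(K,N)$.* Now $\nu=Q>1$, so there is a preceding convergent $P'/Q'$. By the choice of $P/Q$ and the standard bound for consecutive convergents,

$$\frac1{6KN}<\Big|\theta-\frac{P'}{Q'}\Big|\le\frac1{QQ'}.$$

Hence $QQ'<6KN$. Let $d=\lceil Q/(6N)\rceil$ and consider the rows $k=Q't$ with $0\le t<d$. They exist, because $Q'(d-1)<QQ'/(6N)<K$. Their nodes are $t(Q'\theta-P')$ modulo 1, and lie in an arc of length at most $(d-1)/Q<1/(6N)$. Lemma 1 gives $\|F(\theta)\|^2\ge\sigma^2dN\ge\sigma^2Q/6$.

This proves (7). It follows that $\|F(\theta)\|^2\ge\nu/7$ and

$$\Lambda^2/\|F(\theta)\|^2\le6(1+\pi/3)^2/\sigma^2<26.$$

In both cases $Q<6KN$, so all registers have $O(n)$ bits. ∎

*The constant tends to 1 for strong zooms.* Let $K=N$ and $1/N\le\alpha\le1$, and use the fraction $1/\lceil N/\alpha\rceil$ in place of $P/Q$. Then $|\eta|\le\theta^2$, and the same circuit has scale at most $(1+2\pi\alpha^2)\lceil N/\alpha\rceil^{1/2}$.

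For $f(j)=N^{-1/2}e(-j\alpha/2)$ we have $\|F_\alpha f\|^2=\sum_k\Phi(\theta k-\alpha/2)$, where $\Phi(x)=\sin^2(\pi Nx)/(N\sin^2\pi x)$. Over a period, $\Phi$ has integral $1$, of which at most $1/(\alpha N)$ lies outside $[-\alpha/2,\alpha/2]$. Bernstein's inequality gives $\int|\Phi'|\le2\pi N$. Comparing the sum with the integral yields

$$\|F_\alpha\|^2\ge\frac N\alpha\Big(1-2\pi\alpha-\frac1{\alpha N}\Big).$$

Thus $\Lambda/\|F_\alpha\|\to1$ when $\alpha\to0$ and $\alpha N\to\infty$.

### 5.4 Calculation of the gate count

Each circuit above contains a constant number of the following operations on $O(n)$ bits: power-of-two QFTs, multiplications, divisions, comparisons, uniform state preparations and layers of phase gates. The reflections in fact 3 cost $O(\mu(n))$ gates, since the circuits have width $O(\mu(n))$. The total is $O(\mu(n))$, which completes the proofs of Theorems 1 and 2.

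### 5.5 Lower bounds on the gate count

The first part of the next theorem shows that neither the multiplications nor the QFT can be avoided. The second assumes Weak #ETH, as formulated in [11]: for no fixed $\delta>0$ can the satisfying assignments of 3-CNF formulas with $v$ variables be counted deterministically in time $2^{O(v^{1-\delta})}$ times a polynomial.

**Theorem 3.** *(a) Suppose a circuit with $G$ gates preserves $|l\rangle$ and encodes each $F_{\alpha_l}$ at a scale $\Lambda_l=O(\|F_{\alpha_l}\|)$. Suppose also that $\Lambda_l$ is constant for $1/2\le\alpha_l<1$, as it is in (6). Then the QFT of order $2^n$ has an exact circuit with $O(G+n)$ gates. If $n=2h+1$, so does the multiplication of $h$-bit integers.*

*(b) Assume Weak #ETH. If $\alpha=1$ or $e(\alpha)$ is transcendental, every encoding of $F_\alpha$, at any scale, has $\Omega(n\sqrt{\log n})$ gates.*

*Proof.* (a) At $l=0$ the matrix is $\sqrt N$ times the inverse QFT, so fact 3 gives the first claim.

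For $x,y<2^h$ choose $\alpha_l=(2^h+x)/2^{h+1}$ and $j=2^{h+1}y$. Then $s=\alpha_lj=(2^h+x)y$ is an integer below $N$, and $F_{\alpha_l}|j\rangle=\sqrt N\,\mathrm{QFT}|s\rangle$. The given circuit followed by the inverse QFT therefore encodes the isometry $|x,y\rangle\mapsto|x,s\rangle$ at scale $\Lambda_l/\sqrt N$. This scale is independent of $x$, and it is $O(1)$ because $\|F_{\alpha_l}\|=O(\sqrt N)$ by (6). Apply fact 3, run the result on a copy of $y$, and subtract $2^hy$.

(b) A circuit with $G$ gates and projected ancillas is a binary tensor network of bounded degree and size $O(G+n)$. Let $X$ be the Zariski closure of the set of matrices obtained by varying its tensors. Dong and Fan prove, under Weak #ETH, that the network has size $\Omega(n\sqrt{\log n})$ whenever $X$ contains $F_1$ [11, Proposition 2.2 and Lemma 2.5]. This settles $\alpha=1$.

Otherwise $z=e(\alpha/N)$ is transcendental and $X$ contains $(z^{jk})$. The set $X$ is defined by polynomials with rational coefficients. Substituting the entries $Z^{jk}$ into any of them gives a rational polynomial in $Z$ that vanishes at $z$, and hence identically. Taking $Z=e(1/N)$ shows that $F_1\in X$. ∎

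The condition in (b) holds for all but countably many $\alpha$. With Zhou's value of $\mu$, the gate complexity in Theorem 1 is therefore $n(\log n)^{1/2+o(1)}$ for almost every $\alpha$, assuming Weak #ETH.

## 6 Non-uniform Fourier transforms using the summation identity

Lemma 3 does not need the nodes to be equally spaced. Let $K=N=2^n$, let the real nodes $t_k$ be arbitrary, and let $0<\varepsilon<1$. Suppose the node circuit returns the nodes to within $2^{-p}$, where $p=\lceil3n/2+\log_2(2\pi/\varepsilon)\rceil$. Let $\tilde A$ be the matrix (2) of these stored nodes. Let $d$ be the largest number of them in one cell, and assume a list circuit of length $d$.

**Theorem 4.** *The matrix $\tilde A/\sqrt N$ is within $\varepsilon$ of $A/\sqrt N$ in operator norm. It can be encoded exactly at scale*

$$(1+2\pi)\sqrt d\le12\,\|\tilde A/\sqrt N\|,$$

*with five calls to the node and list circuits and $O(\mu(n+\lceil\log(1/\varepsilon)\rceil))$ other gates.*

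*Proof.* Each entry of $A-\tilde A$ has modulus at most $2\pi N2^{-p}$. The Frobenius norm of $(A-\tilde A)/\sqrt N$ is therefore at most $2\pi N^{3/2}2^{-p}\le\varepsilon$. Lemma 3 gives the circuit. Lemma 1 gives $\|\tilde A/\sqrt N\|\ge(2/\pi)\sqrt d$, and $\pi(1+2\pi)/2<12$. ∎

The inverse circuit encodes the adjoint, which is the orientation used in [6]. That paper assigns each node to the nearest grid point. Shifting all nodes by $1/(2N)$, which is a diagonal phase on $j$, makes the two conventions agree.

Theorem 4 thus reduces the $\tilde O(\log^2(N/\varepsilon))$ gates of [5, 6] to $\tilde O(\log(N/\varepsilon))$. The only remaining error is that of storing the nodes. The price is in space: fast multiplication may use as many ancillas as gates, whereas [6] uses $O(\log(N/\varepsilon))$ qubits.

## 7 Conclusion

We have shown that the FrFT can be applied exactly, for every real $\alpha$, with a success probability within a constant factor of the optimum on every input. It costs a constant number of multiplications and ordinary QFTs. Identity (4) also gives a non-uniform QFT of nearly linear size.

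Three questions remain open. The first is whether the constant 26 can be replaced by $1+o(1)$ for all $\alpha$ while keeping zero error. The second is whether the same gate count is possible with $O(n)$ qubits. The third is whether Theorem 1 extends to complex $\alpha$, which would include the discrete Laplace transform.
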